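\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\FN}{\mathcal{F}^N}
\newcommand{\Np}{\mathcal{N}_+}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{Bose particles in a box: a short proof of the convergent expansion of the ground state of the Bogoliubov Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pizzo's construction of the ground state of the particle number preserving Bogoliubov Hamiltonian in the mean field limiting regime, and of its expansion in bare operators. The proof rests on one operator inequality. Up to $\mathcal O(1/N)$, the Hamiltonian dominates the quadratic Bogoliubov Hamiltonian multiplied on both sides by the square root of the condensate fraction. All the Feshbach-Schur flows are then well defined by positivity, and no multi-scale estimate is needed. The strong interaction assumption is removed, and the logarithmic errors in the energies become $\mathcal O(1/N)$.
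\end{abstract}

\noindent{\bf Summary of contents}
\begin{itemize}
\item Section \ref{sec:model} introduces the model, the earlier work and the notation.
\item Section \ref{sec:quad} collects the facts we need on the quadratic Hamiltonian.
\item Section \ref{sec:outline} describes the Feshbach-Schur flows and the plan of the proof.
\item Section \ref{sec:proof} contains the comparison inequality, the construction of the ground state (Theorem \ref{thm:main}) and its expansion (Corollary \ref{cor:exp}). One lemma on a single couple of modes is proven in the Appendix.
\end{itemize}

\section{Interacting Bose gas in a box}\label{sec:model}

Consider $N$ spinless bosons in a periodic box $\Lambda$ of side $L$ in dimension $d\geq1$, with pair potential $\phi$ and coupling constant $|\Lambda|/N$. In the mean field limiting regime the box stays fixed while $N$ grows. Our subject is the part of the Hamiltonian that is quadratic in the nonzero modes, with the zero mode kept as an operator.

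The low energy spectrum of the complete Hamiltonian was predicted by Bogoliubov \cite{Bo}. Seiringer \cite{Se} proved the prediction in this regime, using moment bounds on the number of excited particles and an approximate Bogoliubov rotation; see also \cite{GS}, \cite{DN}. Lewin, Nam, Serfaty and Solovej \cite{LNSS} moved the problem to the Fock space of excitations and, by localizing in the number of excitations, also obtained convergence of the eigenvectors. Higher order corrections were derived in \cite{NN} and \cite{BPS}.

Pizzo \cite{Pi1}, \cite{Pi2}, \cite{Pi3} took a different route, which avoids Bogoliubov transformations. He eliminates the occupation numbers of the nonzero modes by iterating the Feshbach-Schur map \cite{BFS}, and obtains a recursive formula for the ground state together with an expansion in bare operators. For the Bogoliubov Hamiltonian with finitely many interacting modes these results are Theorem 4.3 and Corollary 4.6 of \cite{Pi2}. Their proof combines the three-modes analysis of \cite{Pi1} with truncations of nested series, commutator estimates on the resulting products, and a simultaneous induction on five properties.

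We prove both statements in the opposite order: the spectral information comes first, and the flows follow from it. The spectral step could be carried out by adapting \cite{Se} or \cite{LNSS}. Lemma \ref{lem:comp} below replaces their moment bounds, approximate rotation and localization by an identity whose main error term has a favorable sign. We have not found this lemma in the literature. Its ingredients are known: the Fock space of excitations is that of \cite{LNSS}, and the square root factor goes back to Holstein and Primakoff \cite{HP}. The flows and the formula for the ground state are Pizzo's. We use no result of \cite{Pi1} or \cite{Pi2}, but we do use the textbook diagonalization of two coupled oscillators.

\begin{definition}\label{def:pot}
The potential is real, even and of positive type, and it has an ultraviolet cutoff. Apart from the zero mode, its Fourier components vanish outside $M$ distinct couples of modes $\pm\bj_1,\dots,\pm\bj_M\in\mathbb Z^d\setminus\{\bz\}$, where they take values $\phi_1,\dots,\phi_M>0$.
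\end{definition}

We set $k_\bj:=2\pi\bj/L$, $k_l^2:=k_{\bj_l}^2$ and $\Delta_0:=\min_{\bj\neq\bz}k_\bj^2$. In \cite{Pi2} the ratios $\epsilon_l:=k_l^2/\phi_l$ must also be small. Here they are arbitrary.

\subsection{The Hamiltonian $H^{Bog}$ and the intermediate Hamiltonians}

Let $N$ be even, let $\FN$ be the $N$-particle sector of the bosonic Fock space, and let $\eta\in\FN$ be the normalized state with all particles in the zero mode. In terms of the usual operators $a_\bj$, $a_\bj^*$, put
\[
n_0:=a_\bz^*a_\bz,\qquad n_l:=a^*_{\bj_l}a_{\bj_l}+a^*_{-\bj_l}a_{-\bj_l},\qquad \Np:=\sum_{\bj\ne\bz}a^*_\bj a_\bj,\qquad X_l:=a_{\bj_l}a_{-\bj_l},
\]
and
\begin{equation}
\hat H^0_l:=\Big(k_l^2+\phi_l\frac{n_0}{N}\Big)n_l,\qquad W_l:=\frac{\phi_l}{N}a_\bz^*a_\bz^*X_l,\qquad \hat H_l:=\hat H_l^0+W_l+W_l^*.
\end{equation}
The intermediate Hamiltonians on $\FN$ are
\begin{equation}
H_0:=\sum_{\bj\neq\bz}k_\bj^2a_\bj^*a_\bj,\qquad H_m:=H_0+\sum_{l=1}^m(\hat H_l-k_l^2n_l),\qquad 1\le m\le M,
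\end{equation}
and $H^{Bog}:=H_M$. At fixed $N$, each $H_m$ is a bounded perturbation of $H_0$, so it has discrete spectrum. We call $\lambda_m$ its ground state energy; thus $\lambda_0=0$. We call $z_m$ the ground state energy of the three-modes Hamiltonian $H_0+\hat H_m-k_m^2n_m$.

As observed in \cite{Pi2}, with $Y:=a_\bz^*a_{\bj_l}+a_\bz a^*_{-\bj_l}$ the commutation relations give
\[
\hat H_l-k_l^2n_l=\frac{\phi_l}{N}\big(YY^*-n_0-a^*_{-\bj_l}a_{-\bj_l}\big)\geq-\phi_l .
\]
Therefore
\begin{equation}\label{eq:apriori}
H_m\geq\Delta_0\,\Np-\sum_{l=1}^m\phi_l .
\end{equation}

\medskip
\noindent{\bf Notation}
\begin{enumerate}
\item $C,c>0$ and $\theta\in(0,1)$ are constants that may change from line to line. They may depend on the box and on the potential, as in \cite{Pi2}, but never on $N$ or on the spectral parameter.
\item $P_u$ is the orthogonal projection onto $\mathbb Cu$. If $u,v$ are unit vectors, then $\|P_u-P_v\|^2=1-|\langle u,v\rangle|^2$.
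\item An inequality ``on a subspace'' refers to the quadratic forms restricted to that subspace.
\item Results of \cite{Pi2} are numbered as in its version of January 2017.
\end{enumerate}

\section{The quadratic Hamiltonian: Review of results}\label{sec:quad}

Let $\mathcal F_+$ be the Fock space over the nonzero modes. We write $\Omega$ for its vacuum, and also for the vacuum of any tensor factor. For one couple of modes define
\[
h_l:=(k_l^2+\phi_l)n_l+\phi_l(X_l+X_l^*),
\]
\[
\omega_l:=\sqrt{k_l^4+2k_l^2\phi_l},\qquad E_l:=\omega_l-k_l^2-\phi_l,\qquad \alpha_l:=-E_l/\phi_l\in(0,1).
\]
The number $E_l<0$ is the Bogoliubov energy of the couple. From $(a_{\bj_l}^*\pm a_{-\bj_l})(a_{\bj_l}\pm a^*_{-\bj_l})\geq0$ we have
\begin{equation}\label{eq:X}
\pm(X_l+X_l^*)\le n_l+1 .
\end{equation}

The operators $\beta_\pm:=(1-\alpha_l^2)^{-1/2}(a_{\pm\bj_l}+\alpha_la^*_{\mp\bj_l})$ satisfy the canonical commutation relations, and expanding gives Bogoliubov's identity \cite{Bo}
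\[
h_l=E_l+\omega_l(\beta_+^*\beta_++\beta_-^*\beta_-).
\]
In the Fock space of the two modes, the common kernel of $\beta_\pm$ is spanned by
\[
\varphi_l:=e^{-\alpha_lX_l^*}\Omega=\sum_{p\geq0}(-\alpha_l)^p|p,p\rangle,\qquad \|\varphi_l\|^2=(1-\alpha_l^2)^{-1},
\]
where $|p,p\rangle$ has $p$ particles in each mode. On that space we therefore have
\begin{equation}\label{eq:one}
h_l-E_l\geq\omega_l(1-P_{\varphi_l}),\qquad h_l-E_l+\omega_lP_\Omega\geq\omega_l(1-\alpha_l)=(1+\alpha_l)k_l^2 .
\end{equation}
The second inequality follows from the first because $\|P_{\varphi_l}-P_\Omega\|=\alpha_l$.

On $\mathcal F_+$ we set
\[
\HH_m:=H_0+\sum_{l=1}^m(h_l-k_l^2n_l),\qquad \EE_m:=\sum_{l=1}^mE_l,\qquad \Phi_m:=\prod_{l=1}^me^{-\alpha_lX_l^*}\,\Omega,
\]
with $\EE_0:=0$ and $\Phi_0:=\Omega$. Then $\HH_m\Phi_m=\EE_m\Phi_m$, all moments of $\Np$ in $\Phi_m$ are finite, and
\begin{equation}\label{eq:overlap}
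\langle\Phi_{m-1},\Phi_m\rangle=\|\Phi_{m-1}\|^2\geq1 .
\end{equation}

\begin{lemma}\label{lem:quad}
For $1\le m\le M$,
\begin{equation}\label{eq:quad}
\HH_m-\EE_m-\Delta_0\geq-\Delta_0P_{\Phi_m}\qquad\text{and}\qquad \HH_m-\EE_m-\Delta_0\geq-\omega_mP_{\Phi_{m-1}} .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\HH_m-\EE_m$ is a sum of independent oscillators with frequencies at least $\Delta_0$. This is the first inequality.

For the second, split off the modes $\pm\bj_m$ and write $\HH_m-\EE_m=A\otimes1+1\otimes(h_m-E_m)$ and $\Phi_{m-1}=\Phi'\otimes\Omega$. Here $A\Phi'=0$, and $A\geq\Delta_0$ on $\Phi'^\perp$. The projection $P_{\Phi'}\otimes1$ commutes with both sides of the inequality. On its kernel use $A\geq\Delta_0$, and on its range use the second inequality in \eqref{eq:one}.
\end{proof}

\section{Ground state of $H^{Bog}$: Outline of the proof}\label{sec:outline}

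We recall the construction of \cite{Pi2}, indexed by the number of excited pairs. In this section it is formal. For complementary orthogonal projections $(\mathscr P,\overline{\mathscr P})$, the Feshbach-Schur map is
\[
\mathscr F(K):=\mathscr PK\mathscr P-\mathscr PK\overline{\mathscr P}\,(\overline{\mathscr P}K\overline{\mathscr P})^{-1}\,\overline{\mathscr P}K\mathscr P .
\]

\subsection{The Feshbach-Schur flow associated with $H_m$}

Start from $\psi_0:=\eta$. Suppose that a ground state $\psi_{m-1}$ of $H_{m-1}$ is given, with no particles in the modes $\pm\bj_m$. Write $w=\lambda_{m-1}+z$ with $z\in\mathbb R$.

Let $Q_0$ project onto $n_m=0$, and let $Q_p$ project onto $n_m\in\{2p-1,2p\}$ for $1\le p\le N/2$. Put $Q_{\le p}:=Q_0+\dots+Q_p$. The operator $W_m^*$ raises the index $p$ by one, $W_m$ lowers it by one, and the rest of $H_m$ preserves it.

Set $K_{N/2}:=H_m-w$. For $p=N/2,\dots,1$, let $K_{p-1}:=\mathscr F(K_p)$ with the projections $(Q_{\le p-1},Q_p)$. By the selection rules,
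\begin{equation}\label{eq:flow}
K_p=Q_{\le p}(H_m-w)Q_{\le p}-\Gamma_p,\qquad \Gamma_{N/2}=0,\qquad \Gamma_{p-1}=W_mS_p^{-1}W_m^*Q_{p-1},
\end{equation}
where $\Gamma_p$ acts on $\Ran Q_p$ and, on the same space,
\begin{equation}\label{eq:neumann}
D_p:=Q_p(H_m-w)Q_p,\qquad S_p:=D_p-\Gamma_p,\qquad S_p^{-1}=D_p^{-1}\sum_{\nu=0}^\infty(\Gamma_pD_p^{-1})^\nu .
\end{equation}

The last step uses $P_{\psi_{m-1}}$ and $\Pb:=Q_0-P_{\psi_{m-1}}$. Since $Q_0H_mQ_0=H_{m-1}Q_0$, it yields $\mathscr F(K_0)=f_m(z)P_{\psi_{m-1}}$, where, with $e:=\psi_{m-1}/\|\psi_{m-1}\|$,
\begin{equation}\label{eq:f}
f_m(z)=-z-\langle e,\Gamma_0e\rangle-\langle e,\Gamma_0\Pb\,(\Pb K_0\Pb)^{-1}\Pb\,\Gamma_0e\rangle .
\end{equation}
At a zero $z^{(m)}$ of $f_m$, one defines
\begin{equation}\label{eq:x}
x_0:=\psi_{m-1}-(\Pb K_0\Pb)^{-1}\Pb K_0\psi_{m-1},\qquad x_p:=-S_p^{-1}W_m^*x_{p-1},
\end{equation}
\begin{equation}\label{eq:T}
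T_m\psi_{m-1}:=\sum_{p=0}^{N/2}x_p .
\end{equation}
The claim is that $\psi_m=T_m\psi_{m-1}$ is the ground state of $H_m$, so that $T_M\cdots T_1\eta$ is the ground state of $H^{Bog}$.

\begin{remark}
In the notation of \cite{Pi2}, $\lambda_m$ is $z^{Bog}_{\bj_1,\dots,\bj_m}$, $K_p$ is $\mathscr K^{Bog\,(N-2p-2)}_{\bj_1,\dots,\bj_m}$, and $\mathscr F(K_0)$ is $\mathscr K^{Bog\,(N)}_{\bj_1,\dots,\bj_m}$. The operators $\Gamma_p$ and $D_p^{-1}$ are the $\Gamma^{Bog}$ and $R^{Bog}$ with index $i=N-2p$. The vector \eqref{eq:T} is the one constructed there, with the same normalization.
\end{remark}

\subsection{Strategy}

Every operator inverted above acts on a subspace orthogonal to $\psi_{m-1}$, and the Feshbach-Schur map preserves positivity. So it suffices to show that $H_m-w$ is strictly positive on $\psi_{m-1}^\perp$. For the quadratic Hamiltonian this is the second inequality of Lemma \ref{lem:quad}. Lemmas \ref{lem:comp} and \ref{lem:spec} transfer it to $H_m$, and Lemma \ref{lem:flow} carries it along the flow.

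\section{Rigorous construction of the Feshbach-Schur Hamiltonians and of the ground state}\label{sec:proof}

Following \cite{LNSS}, we identify $\FN$ with the subspace $\{\Np\le N\}$ of $\mathcal F_+$ by omitting $n_0$ from the occupation number basis. Then
\[
\eta=\Omega,\qquad n_0=N-\Np,\qquad W_l=\frac{\phi_l}{N}\sqrt{n_0(n_0-1)}\,X_l\quad\text{on }\FN .
\]
The square root of the condensate fraction is the operator
\[
s:=\sqrt{\max\{1-\Np/N,\,0\}}
\]
on $\mathcal F_+$. Its range lies in $\FN$, and $0\le1-s\le\Np/N$. In particular,
\begin{equation}\label{eq:sPhi}
\|s\Phi_m-\Phi_m\|\le C/N .
\end{equation}

\begin{lemma}\label{lem:comp}
For $1\le l,m\le M$, the following hold on $\FN$:
\begin{align}
H_m-\EE_m-\Delta_0&\geq s(\HH_m-\EE_m-\Delta_0)s-C/N,\label{eq:comp}\\
\hat H_l&\geq E_l-C/N .\label{eq:hat}
\end{align}
Moreover, $\lambda_m\le\EE_m+C/N$.
\end{lemma}

\begin{proof}
On $\FN$ we have $sn_ls=n_0n_l/N$ and $sX_ls=N^{-1}\sqrt{n_0(n_0-2)}\,X_l$; note that $n_0\geq2$ on $X_l\FN$. Hence
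\[
\hat H_l-k_l^2n_l=s(h_l-k_l^2n_l)s+\frac{R_l}{N},\qquad R_l:=\phi_l\big(\delta(n_0)X_l+\text{h.c.}\big),
\]
where $\delta(n):=\sqrt{n(n-1)}-\sqrt{n(n-2)}\in[0,2]$ for $n\geq2$, and $\delta(0):=\delta(1):=0$. By the Schwarz inequality,
\[
|\langle u,R_lu\rangle|\le2\phi_l\,\|a^*_{-\bj_l}\delta(n_0)u\|\,\|a_{\bj_l}u\|\le4\phi_l\langle u,(n_l+1)u\rangle .
\]
Since $1-s^2=\Np/N$ on $\FN$, we obtain, for every real $\lambda$,
\begin{align}
H_m-\lambda&=s(\HH_m-\lambda)s+\frac1N\Big[\Np(H_0-\lambda)+\sum_{l=1}^mR_l\Big],\label{eq:id}\\
\hat H_l-E_l&=s(h_l-E_l)s+\frac1N\Big[\Np(k_l^2n_l-E_l)+R_l\Big].\label{eq:id2}
\end{align}
For $\lambda=\EE_m+\Delta_0$, the bracket in \eqref{eq:id} is at least $\Delta_0\Np^2-C\Np-C\geq-C$. The bracket in \eqref{eq:id2} is at least $k_l^2n_l^2-4\phi_l(n_l+1)\geq-C$, and $h_l\geq E_l$. This proves \eqref{eq:comp} and \eqref{eq:hat}.

For the upper bound, evaluate \eqref{eq:id} with $\lambda=\EE_m$ in the vector $u:=\one(\Np\le N)\Phi_m$, which has norm at least $1$. On vectors involving only the modes $\pm\bj_1,\dots,\pm\bj_m$, both $H_0$ and $\HH_m-\EE_m$ are bounded above by $C(\Np+1)$; see \eqref{eq:X}. So the expectation of the bracket is at most $C\|(\Np+1)\Phi_m\|^2\le C$. Since $su=s\Phi_m$ and $(\HH_m-\EE_m)\Phi_m=0$, the remaining term is
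\[
\big\langle(1-s)\Phi_m,(\HH_m-\EE_m)(1-s)\Phi_m\big\rangle\le CN^{-2}\|(\Np+1)^{3/2}\Phi_m\|^2\le CN^{-2}.\qedhere
\]
\end{proof}

The next lemma contains all the spectral information we need.

\begin{lemma}\label{lem:spec}
Let $N$ be sufficiently large and $1\le m\le M$.
\begin{enumerate}
\item[a)] $|\lambda_m-\EE_m|\le C/N$, and the second eigenvalue of $H_m$, counted with multiplicity, is at least $\EE_m+\Delta_0-C/N$. In particular, $\lambda_m$ is nondegenerate.
\item[b)] Starting from $\psi_0=\eta$, there is a unique ground state $\psi_m$ of $H_m$ with $\langle\psi_{m-1},\psi_m\rangle=\|\psi_{m-1}\|^2$. It has particles only in the modes $\bz,\pm\bj_1,\dots,\pm\bj_m$, and
\begin{equation}\label{eq:close}
\|\psi_m-\Phi_m\|\le CN^{-1/2}.
\end{equation}
\item[c)] $H_m\geq\EE_m+\Delta_0-C/N$ on $\psi_{m-1}^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Insert the first inequality of \eqref{eq:quad} in \eqref{eq:comp}. Since $\|s\|\le1$, we have $sP_{\Phi_m}s\le P_{s\Phi_m}$, and so
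\begin{equation}\label{eq:lower}
H_m\geq\EE_m+\Delta_0(1-P_{s\Phi_m})-C/N .
\end{equation}
The min-max principle and the upper bound in Lemma \ref{lem:comp} give a).

b) Let $\Pi_m$ be the ground state projection of $H_m$. The expectation of \eqref{eq:lower} in a normalized ground state $u$ gives $\|(1-P_{s\Phi_m})u\|^2\le C/N$. Together with \eqref{eq:sPhi}, this yields $\|\Pi_m-P_{\Phi_m}\|\le CN^{-1/2}$. Now compare
\[
\psi_m:=\frac{\|\psi_{m-1}\|^2}{\|\Pi_m\psi_{m-1}\|^2}\,\Pi_m\psi_{m-1}\qquad\text{with}\qquad\Phi_m=\frac{\|\Phi_{m-1}\|^2}{\|P_{\Phi_m}\Phi_{m-1}\|^2}\,P_{\Phi_m}\Phi_{m-1},
\]
where the second identity follows from \eqref{eq:overlap}. The denominator on the right is positive and independent of $N$, and $\psi_0=\Phi_0$. By induction on $m$, the vector $\psi_m$ is well defined and satisfies \eqref{eq:close}. It has the required normalization, which determines it by a). Finally, $\psi_m$ is a multiple of $\Pi_m\cdots\Pi_1\eta$, and these projections commute with $a_\bj^*a_\bj$ for $\bj\notin\{\bz,\pm\bj_1,\dots,\pm\bj_m\}$.

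c) Let $u\perp\psi_{m-1}$ be a unit vector. By \eqref{eq:sPhi} and \eqref{eq:close},
\[
\langle u,sP_{\Phi_{m-1}}su\rangle\le|\langle s\Phi_{m-1},u\rangle|^2=|\langle s\Phi_{m-1}-\psi_{m-1},u\rangle|^2\le C/N .
\]
Now insert the second inequality of \eqref{eq:quad} in \eqref{eq:comp}.
\end{proof}

From now on $\psi_m$ is the vector of Lemma \ref{lem:spec}. In particular $\psi_{m-1}\in\Ran Q_0$, as Section \ref{sec:outline} requires.

\begin{lemma}\label{lem:flow}
Let $N$ be sufficiently large, $1\le m\le M$, and $z\le E_m+\frac34\Delta_0$. Then all the inverses in \eqref{eq:flow}--\eqref{eq:f} exist and are bounded, and
\begin{equation}\label{eq:ratio}
\|D_p^{-1/2}\Gamma_pD_p^{-1/2}\|\le\theta,\qquad1\le p\le N/2,
\end{equation}
with $\theta<1$ independent of $N$, $p$ and $z$. Thus the series in \eqref{eq:neumann} converge in norm. Furthermore, $f_m(z)=0$ if and only if $w=\lambda_{m-1}+z$ is an eigenvalue of $H_m$, and in that case \eqref{eq:T} is a corresponding eigenvector.
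\end{lemma}

\begin{proof}
By Lemma \ref{lem:spec} a), $w\le\EE_m+\frac34\Delta_0+C/N$. Hence $H_m-w\geq\Delta_0/5$ on $\psi_{m-1}^\perp$, by Lemma \ref{lem:spec} c). Also $H_m-w\geq\Delta_0n_m-C$, by \eqref{eq:apriori}. A convex combination of these two bounds gives a constant $c>0$, fixed for the rest of this proof, such that
\begin{equation}\label{eq:coer}
K_p\geq c\,(n_m+1)\qquad\text{on }\ \Ran Q_{\le p}\cap\psi_{m-1}^\perp
\end{equation}
for $p=N/2$.

Suppose that \eqref{eq:coer} holds for some $p\geq1$. Since $\Ran Q_p\perp\psi_{m-1}$, we get $S_p=Q_pK_pQ_p\geq2cp$, so $K_{p-1}$ is well defined. No domain question arises, because every $K_p$ is a bounded perturbation of a restriction of $H_0$. For $u$ in the domain of $K_{p-1}$, set
\[
\tilde u:=u-S_p^{-1}Q_pK_pu=u-S_p^{-1}W_m^*Q_{p-1}u,\qquad\text{so that}\qquad K_p\tilde u=K_{p-1}u .
\]
We have $\tilde u-u\in\Ran Q_p$. If $u\perp\psi_{m-1}$, it follows that $\tilde u\perp\psi_{m-1}$ and
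\[
\langle u,K_{p-1}u\rangle=\langle\tilde u,K_p\tilde u\rangle\geq c\langle\tilde u,(n_m+1)\tilde u\rangle\geq c\langle u,(n_m+1)u\rangle .
\]
So \eqref{eq:coer} holds for all $p$. For $p=0$ it says that $\Pb K_0\Pb\geq c\Pb$, which justifies the last step of the flow.

Next, $n_0\le N$ and $X_lX_l^*\le(n_l/2+1)^2$ imply
\begin{equation}\label{eq:W}
\|W_m^*Q_p\|\le\phi_m(p+1).
\end{equation}
For $p\geq1$, the bound $S_{p+1}\geq2c(p+1)$ therefore gives $0\le\Gamma_p\le\phi_m^2(p+1)/(2c)\le CS_p$. As $D_p=S_p+\Gamma_p$, we conclude that $\Gamma_p\le\frac{C}{1+C}D_p$, which is \eqref{eq:ratio}.

Finally, $u\mapsto\tilde u$ is a bijection from $\ker K_{p-1}$ onto $\ker K_p$. Indeed, the $Q_p$-component of the equation $K_pv=0$ says that $v=\tilde u$ with $u=Q_{\le p-1}v$. The same holds for the last step, where $\tilde\psi_{m-1}=x_0$. Composing these bijections gives \eqref{eq:x}--\eqref{eq:T} and the last assertion.
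\end{proof}

We can now state the main result. The five properties are listed in the order of \cite{Pi2}.

\begin{theorem}\label{thm:main}
Let the potential be as in Definition \ref{def:pot}. There are $C<\infty$ and $\theta<1$ such that the following hold for all sufficiently large even $N$ and all $1\le m\le M$.
\begin{enumerate}
\item[1)] The Feshbach-Schur flow \eqref{eq:flow}--\eqref{eq:f}, including its last step, is well defined for
\begin{equation}\label{eq:range}
z\le E_m+\tfrac34\Delta_0 .
\end{equation}
The series \eqref{eq:neumann} converge geometrically, uniformly in $N$, $p$ and $z$.
\item[2)] The function $f_m$ has exactly one zero $z^{(m)}$ in the range \eqref{eq:range}, and
\[
|z^{(m)}-z_m|+|z^{(m)}-E_m|\le C/N .
\]
The ground state energy of $H_m$ is nondegenerate and equals $\lambda_{m-1}+z^{(m)}$. The ground state is $\psi_m=T_m\psi_{m-1}=T_m\cdots T_1\eta$, and the terms in \eqref{eq:T} satisfy $\|x_p\|\le C\theta^p$.
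\item[3)] Let $\pm\bj_{m+1}$ be the next couple of modes (any further couple of nonzero modes if $m=M$). The two operators
\[
H_m\qquad\text{and}\qquad\Big(\sum_{l=1}^m\hat H_l+\sum_{\bj\notin\{\pm\bj_1,\dots,\pm\bj_{m+1}\}}k_\bj^2a_\bj^*a_\bj\Big)\Big|_{\{n_{m+1}=0\}}
\]
have ground state energy $\lambda_m$, and a spectral gap of at least $\Delta_0-C/N$ above it.
\item[4)] $\displaystyle\inf\operatorname{spec}\Big[\sum_{l=1}^m\hat H_l\Big]-\lambda_m\geq-\frac CN$.
\item[5)] $\displaystyle\frac{\langle\psi_m,\Np\psi_m\rangle}{\|\psi_m\|^2}\le\frac1{\Delta_0}\sum_{l=1}^m\phi_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Property 1)} is contained in Lemma \ref{lem:flow}.

\emph{Property 2)} By Lemma \ref{lem:spec} a), $\lambda_m$ is the only eigenvalue of $H_m$ of the form $\lambda_{m-1}+z$ with $z$ as in \eqref{eq:range}. By Lemma \ref{lem:flow}, the only zero of $f_m$ in this range is $z^{(m)}=\lambda_m-\lambda_{m-1}=E_m+\mathcal O(1/N)$. After relabeling the couples, $z_m$ is the ground state energy of $H_1$, so $z_m=E_m+\mathcal O(1/N)$ as well. The vector \eqref{eq:T} is a ground state whose component along $\psi_{m-1}$ is $\psi_{m-1}$. Hence it equals $\psi_m$, and $x_p=Q_p\psi_m$.

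For the decay, put $y_p:=\sum_{q\geq p}x_q$. For $p\geq1$, take the scalar product of $(H_m-\lambda_m)\psi_m=0$ with $y_p$. Using \eqref{eq:coer} for $K_{N/2}$, and then \eqref{eq:W}, we find
\[
2cp\,\|y_p\|^2\le\langle y_p,(H_m-\lambda_m)y_p\rangle=-\langle x_p,W_m^*x_{p-1}\rangle\le\phi_m\,p\,\|y_p\|\,\|x_{p-1}\| .
\]
Thus $\|y_p\|^2\le C\|x_{p-1}\|^2=C(\|y_{p-1}\|^2-\|y_p\|^2)$, so $\|y_p\|\le\theta\|y_{p-1}\|$. Finally, $\|y_0\|\le C$ by \eqref{eq:close}.

\emph{Property 3)} For $H_m$ this is Lemma \ref{lem:spec} a). The second operator is the restriction of $H_m$ to a reducing subspace that contains $\psi_m$.

\emph{Property 4)} Sum \eqref{eq:hat} over $l\le m$ and use $\lambda_m\le\EE_m+C/N$.

\emph{Property 5)} Take the expectation of \eqref{eq:apriori} in $\psi_m$ and use $\lambda_m\le\langle\eta,H_m\eta\rangle=0$.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains Theorem 4.3 of \cite{Pi2}. That theorem assumes the $\epsilon_l$ small and involves positive constants $C^\perp$, $C_{III}$ and the numbers
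\[
\Delta_m:=\tfrac12\Delta_{m-1}-C^\perp(\ln N)^{-1/2}-4^mC_{III}(\ln N)^{-1/4}.
\]
It asserts 1) and the uniqueness in 2) on the half-line $z\le z_m+\frac12\Delta_{m-1}-C^\perp(\ln N)^{-1/2}$. Its bounds are $|z^{(m)}-z_m|\le4^mC_{III}(\ln N)^{-1/4}$ in 2), the gap $\Delta_m$ in 3), and $-m(\ln N)^{-1/8}$ in 4). Property 5) is the same.

Whatever the two constants are, $\Delta_m\to2^{-m}\Delta_0$ as $N\to\infty$. For large $N$, that half-line is therefore contained in \eqref{eq:range} and contains $z^{(m)}$, and the three bounds follow from ours. The theorem also records that the endpoint lies below $E_m+\frac12k_m^2\sqrt{2+\epsilon_m}$ and that this number is negative. The first fact holds because $\Delta_0\le k_m^2$. The second holds for small $\epsilon_m$ because $E_m/\phi_m\to-1$ as $\epsilon_m\to0$.

The explicit auxiliary bounds of \cite{Pi2} on the series \eqref{eq:neumann} are replaced here by \eqref{eq:ratio}. We make no claim on the dependence on the volume, which is studied in \cite{Pi1} for three modes.
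\end{remark}

We conclude with the expansion in bare operators, which is Corollary 4.6 of \cite{Pi2}. We use a Brillouin-Wigner series for each couple of modes. Define
\[
G_l:=\frac1{\hat H_l^0-E_l},\qquad B_l:=-G_l\,\one(n_l\geq1)\,(W_l+W_l^*),
\]
and, for $r\in\mathbb N$,
\begin{equation}\label{eq:bare}
\psi_m^{[r]}:=\Big(\sum_{\nu=0}^rB_m^\nu\Big)\cdots\Big(\sum_{\nu=0}^rB_1^\nu\Big)\eta .
\end{equation}
The projections disappear when \eqref{eq:bare} is multiplied out. Indeed, $B_l^\nu$ acts there on a vector with $n_l=0$. On such a vector it equals the sum of those products of $\nu$ factors $-G_lW_l^*$ and $-G_lW_l$ in which, reading from the right, $W_l^*$ has at every stage occurred more often than $W_l$. So $\psi_m^{[r]}$ is a finite sum of finite products of interaction terms and resolvents $G_l$ applied to $\eta$, and the list of products does not depend on $N$.

\begin{corollary}\label{cor:exp}
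Under the hypotheses of Theorem \ref{thm:main}, for every $r\in\mathbb N$ there is $C_r<\infty$ such that
\begin{equation}\label{eq:exp}
\|\psi_m-\psi_m^{[r]}\|\le C\theta^r+C_rN^{-1/2},\qquad1\le m\le M,
\end{equation}
where $C$ and $\theta<1$ do not depend on $r$. In particular, for every $\zeta>0$ there are $r_\zeta$ and $N_\zeta$ such that $\|\psi_m-\psi_m^{[r_\zeta]}\|\le\zeta$ for $N>N_\zeta$.

The same holds for a vector that involves the interaction terms only through the sums $W_l+W_l^*$, namely
\begin{equation}\label{eq:poly}
q_{m,r}\big(G_m(W_m+W_m^*)\big)\cdots q_{1,r}\big(G_1(W_1+W_1^*)\big)\,\eta ,
\end{equation}
where the $q_{l,r}$ are polynomials of degree at most $r$ that do not depend on $N$.
\end{corollary}

\begin{proof}
Fix $r$. All the vectors that arise in evaluating \eqref{eq:bare} or \eqref{eq:poly} lie in the finite-dimensional space where $n_l\le2r$ for $l\le m$ and the other nonzero modes are empty. On this space $n_0/N=1+\mathcal O(r/N)$. At the cost of an error $C_r/N$, we may therefore replace
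\[
W_l\ \text{ by }\ \phi_lX_l,\qquad G_l\ \text{ by }\ g_l:=\big((k_l^2+\phi_l)n_l-E_l\big)^{-1}.
\]
After this replacement, different couples act on different tensor factors. With the polynomials of Lemma \ref{lem:series}, both vectors become the tensor product of the vectors $\varphi_l^{[r]}$ of that lemma, $l\le m$, with the vacuum in the other modes. By the same lemma, this product is within $C\theta^r$ of $\Phi_m$. Now \eqref{eq:close} gives \eqref{eq:exp}. Given $\zeta$, choose first $r$ and then $N$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:series}
In the Fock space of the modes $\pm\bj_l$, let
\[
\sigma_l:=g_l\,\phi_l(X_l+X_l^*),\qquad b_l:=-(1-P_\Omega)\,\sigma_l,\qquad\varphi_l^{[r]}:=\sum_{\nu=0}^rb_l^\nu\,\Omega .
\]
Then $\|\varphi_l-\varphi_l^{[r]}\|\le C\theta^r$. Moreover, $\varphi_l^{[r]}=q_{l,r}(\sigma_l)\Omega$ for a polynomial $q_{l,r}$ of degree at most $r$.
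\end{lemma}

\begin{proof}
We drop the index $l$. The last assertion follows by induction from $bu=-\sigma u+\langle\Omega,\sigma u\rangle\Omega$.

On the closed span of the vectors $|p,p\rangle$ with $p\geq1$, let $D:=(k^2+\phi)n-E$, and let $V$ be the compression of $\phi(X+X^*)$. On this space $b=-D^{-1}V$, and $D+V\geq k^2$ by \eqref{eq:one}. The unitary $|p,p\rangle\mapsto(-1)^p|p,p\rangle$ changes the sign of $V$, so also $D-V\geq k^2$. By \eqref{eq:X}, $D\pm V\geq k^2n-\phi$. A convex combination of these bounds gives
\[
D\pm V\geq c(n+1)\geq(1-\theta)D .
\]
Hence $\|D^{-1/2}VD^{-1/2}\|\le\theta$, that is, $\|D^{1/2}bu\|\le\theta\|D^{1/2}u\|$ on this space.

The equation $(h-E)\varphi=0$ reads $\varphi=-\sigma\varphi$. Applying $1-P_\Omega$ gives $\varphi=\Omega+b\varphi$, and iterating gives
\[
\varphi-\varphi^{[r]}=b^{r+1}\varphi=b^r(\varphi-\Omega).
\]
Since $D\geq|E|$ and $\|D^{1/2}(\varphi-\Omega)\|<\infty$, the norm of this vector is at most $C\theta^r$.
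\end{proof}

\end{document}
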